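\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cO{\mathscr{O}}
\newcommand\cF{\mathscr{F}}
\newcommand\Sym{\mathsf{S}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Alb{\operatorname{Alb}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\trdeg{\operatorname{trdeg}}

\begin{document}
\title[Symmetric tensors and Kodaira dimension]{Symmetric tensors and Kodaira dimension: a simple proof of the Beauville--Liu bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville and Liu have shown that the algebra of symmetric tensors on a smooth projective variety $X$ has dimension at most $\dim X-\kappa(X)$, and have determined when this value is attained. We deduce both results directly from the generic nefness of the cotangent bundle. The proof uses neither the structure theory of foliations nor the Beauville--Bogomolov decomposition.
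\end{abstract}
\maketitle

\section{Introduction}
The symmetric tensors on a smooth complex projective variety $X$ form a graded algebra
\[S(X)=\bigoplus_{p\geq 0}H^0(X,\Sym^pT_X)\,,\]
which is also the algebra of regular functions on the cotangent bundle $T^*X$. Beauville and Liu \cite{BL} proved the inequality $\dim S(X)\leq \dim X-\kappa(X)$, and showed that the extremal varieties are, up to an \'etale covering, the products of an abelian variety and a variety of general type.

The purpose of this note is to give a simpler proof. We recall the statement in \S\,2. In \S\,3 we observe that a symmetric tensor is determined by its value at one general point, and that this value involves at most $\dim X-\kappa(X)$ variables; this gives the inequality. If equality holds, only finitely many linear changes of these variables preserve the tensors. This finite group defines an \'etale covering of $X$ with enough vector fields to split off the abelian factor (\S\,4).

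\smallskip
\noindent\textbf{Notations}: Varieties are complex and irreducible, and open sets are Zariski open. Throughout, $X$ is smooth and projective of dimension $n\geq 1$. We identify $\Sym^pE$ with the symmetric part of $E^{\otimes p}$. For an integral $\C$-algebra $R$ we write $\dim R$ for the Krull dimension and $\trdeg R$ for the transcendence degree. We have $\dim R\leq\trdeg R$ even if $R$ is not finitely generated, because a finite strict chain of primes remains strict in some finitely generated subalgebra.

\section{The bound}
Here is the result to be proved \cite[Proposition 10]{BL}.

\begin{prop}\label{main}
We have $\dim S(X)\leq n-\kappa(X)$. The two sides are equal if and only if there is a finite \'etale covering $A\times Y\rightarrow X$, with $A$ an abelian variety and $Y$ of general type.
\end{prop}

Either factor may be a point. If $\kappa(X)=-\infty$ the inequality is strict and there is no such covering, since $\kappa$ is invariant under finite \'etale coverings \cite[Theorem 5.13]{Ue}. So \emph{we assume from now on that $\kappa(X)\geq 0$}; then $X$ is not uniruled.

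When $K_X$ is semipositive, Kobayashi \cite{Ko} had bounded $h^0(\Sym^pT_X)$ by differential-geometric methods; see \cite{Da} for the singular case. The proof in \cite{BL} starts from the splitting of $T_X$ obtained by H\"oring and Peternell \cite[Proposition 4.11]{HP}, which rests on the theory of foliations with trivial canonical class \cite{LPT}. It needs to know that one summand is polystable with torsion determinant \cite{PT}, and that its symmetric powers are polystable. The equality case requires in addition a global Reeb stability theorem, the Beauville--Bogomolov decomposition and Kobayashi's vanishing theorem. We will use none of these results. Apart from classical facts, our only input is Miyaoka's theorem, stated in \ref{curves}. We keep from \cite{BL} the idea of bringing in $\kappa(X)$ through Bogomolov's inequality, of which we prove the variant that we need.

\smallskip
We begin by reducing the ``if'' part to the inequality. Let $X'=A\times Y\rightarrow X$ be a covering as in the Proposition, so that $\kappa(X)=\dim Y$. The induced map $T^*X'\rightarrow T^*X$ is finite and \'etale. Each function on $T^*X'$ satisfies its characteristic polynomial, so $S(X')$ is integral over $S(X)$. Restriction to $T^*A\times\{\mathrm{point}\}$ maps $S(X')$ onto $S(A)$, a polynomial ring in $\dim A$ variables. Thus
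\begin{equation}\label{lower}
\dim S(X)=\dim S(X')\geq \dim A=n-\kappa(X)\,.
\end{equation}

\section{Evaluation at a point}
\subsection{Restriction to curves}\label{curves}
We will use two standard properties of nef vector bundles on a smooth projective curve: their quotient bundles have degree $\geq 0$, and their direct sums and tensor products are nef \cite[\S\,6.1 and Theorem 6.2.12]{La}.

\begin{thm}[{Miyaoka \cite[Corollary 8.6]{Mi}}]
Let $H$ be an ample divisor on a smooth projective variety $X$ of dimension $n$ which is not uniruled. For a suitable very ample multiple $mH$, the restriction of $\Omega^1_X$ to the intersection of $n-1$ general members of $|mH|$ is nef.
\end{thm}

Fix $H$ and $m$. For $b\in B:=|mH|^{n-1}$, let $C_b\subset X$ be the corresponding intersection (if $n=1$, $B$ is a point and $C_b=X$). Choose a dense open subset $B^\circ\subset B$ such that, for $b\in B^\circ$, $C_b$ is a smooth connected curve on which $\Omega^1_X$ is nef. We call these curves \emph{good}, and we denote their union by $U$.

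\begin{lem}\label{chain}
The set $U$ is open, and its complement has codimension $\geq 2$. Any two points of $U$ are joined by a chain of two good curves.
\end{lem}
\begin{proof}
The pairs $(y,b)$ with $y\in C_b$ form a locally trivial fibration over $X$. Its projection is an open map, so $U$ is open. A good curve meets every divisor, so $X\smallsetminus U$ contains no divisor.

Let $x\in U$. Since $mH$ is very ample, the pairs $(y,b)$ with $y\neq x$ and $x,y\in C_b$ form a locally trivial fibration over $X\smallsetminus\{x\}$. Hence the points $y\neq x$ joined to $x$ by a good curve form a nonempty open subset of $X$. Two such subsets always meet.
\end{proof}

Generic nefness is known to restrict the zeros of tensors, see \cite[1.12 and 1.13]{CP} and \cite{Pe}. We will use this idea in the following form.

\begin{lem}\label{rank}
Let $E$ be a finite direct sum of tensor powers of $\Omega^1_U$, and let $q\geq 0$. Every homomorphism $u:E\rightarrow T_U^{\otimes q}$ has constant rank, and its image has degree $0$ on the good curves. In particular, a section of $T_U^{\otimes q}$ which vanishes at one point is zero.
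\end{lem}
\begin{proof}
Let $C$ be a good curve, $I$ the image of $u|_C$, and $I'$ the saturation of $I$ in $T_X^{\otimes q}|_C$. The bundles $I$ and $(I')^*$ are quotients of nef bundles, so
\[0\leq \deg I\leq \deg I'\leq 0\,.\]
Thus $I=I'$ is a subbundle of degree $0$. The rank of $u$ is therefore constant along $C$, hence on $U$ by Lemma \ref{chain}. The last assertion is the case $E=\cO_U$.
\end{proof}

\subsection{The directions involved in $S(X)$}\label{support}
A tensor $s\in H^0(X,\Sym^pT_X)$ with $p\geq 1$ defines by contraction a homomorphism $(\Omega^1_X)^{\otimes(p-1)}\rightarrow T_X$. Let $\cF\subset T_X$ be the sum of the images of all these maps, and let $r$ be its rank. We put $F:=\cF|_U$.

\begin{lem}\label{eval}
$1)$ $F$ is a subbundle of $T_U$, and the elements of $S(X)$ restrict to sections of $\Sym^\bullet F$. For each $x\in U$, the evaluation map $S(X)\rightarrow \Sym^\bullet F_x$ is injective.

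$2)$ The class $c:=c_1(\cF)$ is zero in $H^2(X,\R)$.
\end{lem}
\begin{proof}
1) Finitely many contractions suffice to generate $\cF$, so $F$ is the image of a homomorphism as in Lemma \ref{rank}, and is therefore a subbundle. For $s$ of degree $p\geq 1$ and $x\in U$, the tensor $s(x)$ lies in $(T_xX)^{\otimes(p-1)}\otimes F_x$ by construction; being symmetric, it lies in $\Sym^pF_x$. Injectivity is the last assertion of Lemma \ref{rank}.

2) Lemma \ref{rank} gives $c\cdot H^{n-1}=0$, which settles the case $n=1$. Let $n\geq 2$. Since $\cF$ does not depend on $H$, the same relation holds for every ample class. Hence $c\cdot(kH+c)^{n-1}=0$ for all $k\gg 0$, and the coefficient of $k^{n-2}$ gives $c^2\cdot H^{n-2}=0$. By the Hodge index theorem, $c=0$.
\end{proof}

\subsection{Pluricanonical forms}
The next proof is Bogomolov's covering argument \cite[\S\,12]{Bo}, with coefficients in a flat line bundle. Such coefficients are used in a similar way in \cite[\S\,5]{LPT}.

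\begin{lem}\label{bog}
We have $r\leq n-\kappa(X)$.
\end{lem}
\begin{proof}
Put $L=(\det\cF)^{-1}$. Since $c_1(L)=0$, the $\partial\bar\partial$-lemma provides a Hermitian metric on $L$ whose Chern connection $\nabla$ is flat. The inclusion $F\subset T_U$ defines a section of $\bigwedge^rT_X\otimes L$ over $U$, which extends to $X$. Contraction with this section is a homomorphism
\[\iota:K_X\rightarrow\Omega_X^{n-r}\otimes L\,.\]
Its image at $x\in U$ is the line $\bigwedge^{n-r}F_x^\perp\otimes L_x$, where $F_x^\perp\subset T_x^*X$ is the annihilator of $F_x$.

Let $\sigma_0,\sigma_1$ be nonzero sections of $K_X^{\otimes k}$, with $k\geq 1$, and let $f=\sigma_1/\sigma_0$. We claim that $df\in F^\perp$ at a general point. By adjoining $k$-th roots to $\C(X)$ and resolving singularities, we find a smooth projective variety $Z$, a generically finite surjective morphism $\mu:Z\rightarrow X$, and sections $\tau_0,\tau_1$ of $\mu^*K_X$ with $\tau_i^k=\mu^*\sigma_i$. Applying $\iota$, followed by the natural map $\mu^*\Omega_X^{n-r}\rightarrow\Omega_Z^{n-r}$, we obtain
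\[\eta_0,\eta_1\in H^0(Z,\Omega_Z^{n-r}\otimes\mu^*L)\,,\quad\mbox{with }\ \eta_1=h\eta_0\ \mbox{ and }\ h^k=\mu^*f\,.\]
By the K\"ahler identities, a holomorphic form on $Z$ with values in a flat Hermitian line bundle is closed. Thus $\nabla\eta_0=\nabla\eta_1=0$, so $dh\wedge\eta_0=0$. At a general point $\mu$ is \'etale and $\eta_0$ spans $\bigwedge^{n-r}F^\perp\otimes L$; the claim follows.

By definition of the Kodaira dimension, there are $\kappa(X)$ algebraically independent functions $f$ of this form. At a general point $x$ their differentials are linearly independent elements of $F_x^\perp$, so $\kappa(X)\leq n-r$.
\end{proof}

Lemmas \ref{eval} and \ref{bog} give the required inequality:
\begin{equation}\label{upper}
\dim S(X)\leq\trdeg S(X)\leq r\leq n-\kappa(X)\,.
\end{equation}

\section{The equality case}
\subsection{From symmetric tensors to vector fields}
We keep the notation of \ref{support}.

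\begin{prop}\label{fields}
If $\trdeg S(X)=r$, there is a finite \'etale covering $X'\rightarrow X$ with $h^0(X',T_{X'})\geq r$.
\end{prop}

The point is that our tensors have the same expression, in suitable frames, at all points of $U$. To see this we adapt the argument by which Dumitrescu \cite{Du} deduces local homogeneity from the Bochner principle (see also \cite[\S\,2.2]{BCDG}); Lemma \ref{rank} takes the place of that principle.

\begin{proof}
We may assume $r\geq 1$. Choose algebraically independent homogeneous elements $s_1,\ldots,s_r$ of $S(X)$, of degrees $p_1,\ldots,p_r$, and a point $o\in U$. Put
\[s=(s_1,\ldots,s_r)\,,\quad V=F_o\,,\quad G=\GL(V)\,,\quad W=\bigoplus_i\Sym^{p_i}V\,,\quad w=s(o)\in W\,.\]

\emph{The stabilizer $\Gamma\subset G$ of $w$ is finite.} By Lemma \ref{eval} the $r$ polynomials $s_i(o)$ are algebraically independent. Since $\dim V=r$, the fraction field of $\Sym^\bullet V$ is a finite extension of $\C(s_1(o),\ldots,s_r(o))$. The group $\Gamma$ embeds into the automorphism group of this extension.

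\smallskip
For $x\in U$, the elements $g^{-1}s(x)$, where $g$ runs through the isomorphisms $V\rightarrow F_x$, form a $G$-orbit $O_x\subset W$.

\emph{The orbit $O_x$ does not depend on $x$.} The ideal of its closure $\overline{O_x}$ is generated by a finite-dimensional $G$-stable subspace $M\subset\Sym^\bullet W^*$. By complete reducibility, $M$ is a quotient of a finite sum $\bigoplus_j(V^*)^{\otimes q_j}$. In other words, $\overline{O_x}$ is the common zero locus of some $G$-equivariant polynomial maps $\varphi_j:W\rightarrow V^{\otimes q_j}$. For $y\in U$, the tensor
\[t_j(y):=g\,\varphi_j(g^{-1}s(y))\in F_y^{\otimes q_j}\]
is independent of the isomorphism $g:V\rightarrow F_y$. This defines a regular section $t_j$ of $F^{\otimes q_j}\subset T_U^{\otimes q_j}$. It vanishes at $x$, hence everywhere by Lemma \ref{rank}. Therefore $O_y\subset\overline{O_x}$ for all $x,y\in U$, so all these orbits have the same closure. As an orbit is open and dense in its closure, they coincide.

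\smallskip
Now let $P$ be the space of pairs $(x,g)$, where $x\in U$ and $g:V\rightarrow F_x$ is an isomorphism taking $w$ to $s(x)$. Over an open set on which $F$ is trivialized, $s$ is a morphism to the orbit $Gw\cong G/\Gamma$, and $P$ is the pull-back of $G\rightarrow G/\Gamma$. Thus $P\rightarrow U$ is finite, \'etale and surjective, and the isomorphisms $g$ trivialize the pull-back of $F$ to $P$. So a connected component $P^\circ$ of $P$ carries $r$ linearly independent vector fields. Since $X\smallsetminus U$ has codimension $\geq 2$, we have $\pi_1(U)=\pi_1(X)$, and $P^\circ$ extends to a finite \'etale covering $X'\rightarrow X$. The vector fields extend to $X'$ by Hartogs' theorem.
\end{proof}

\subsection{The abelian factor}
The following lemma is classical, see \cite{Ma} and \cite{Li}. We include the usual proof for completeness.

\begin{lem}\label{split}
If $X$ is not uniruled, there is a finite \'etale covering $A\times Y\rightarrow X$, where $Y$ is a smooth projective variety and $A$ is an abelian variety of dimension $h^0(X,T_X)$.
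\end{lem}
\begin{proof}
The algebraic group $A=\Aut^0(X)$ has dimension $h^0(X,T_X)$. It contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$, whose orbits would make $X$ uniruled; by Chevalley's theorem it is an abelian variety. Fix $x\in X$. The identity component of the stabilizer of $x$ is complete, so it acts trivially on the vector spaces $\cO_{X,x}/\mathfrak{m}_x^k$, hence on $X$. Therefore the orbit map $j:A\rightarrow X$, $j(a)=a\cdot x$, is finite.

Let $H$ be an ample line bundle on $X$. Since $j^*H$ is ample, the bundles $j^*(a^*H\otimes H^{-1})$, for $a\in A$, exhaust $\Pic^0(A)$. Thus $j^*:\Pic^0(X)\rightarrow\Pic^0(A)$ is onto, and dually $A\rightarrow\Alb(X)$ has finite kernel. Poincar\'e's reducibility theorem then gives a morphism $\psi:X\rightarrow\Alb(X)\rightarrow A$ such that $\psi\circ j$ is the multiplication by an integer $N>0$. By the rigidity lemma $\psi(a\cdot z)-\psi(z)$ does not depend on $z\in X$, so
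\[\psi(a\cdot z)=Na+\psi(z)\,.\]
Let $Y$ be the scheme $\psi^{-1}(0)$. This formula identifies the action map $A\times Y\rightarrow X$ with the pull-back by $\psi$ of the covering $N:A\rightarrow A$. Hence this map is finite and \'etale, and $Y$ is smooth. It remains to replace $Y$ by one of its connected components.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
The inequality is \eqref{upper}, and the ``if'' part follows from it and \eqref{lower}. Conversely, assume $\dim S(X)=n-\kappa(X)$. Then all the terms of \eqref{upper} are equal, so Proposition \ref{fields} gives a finite \'etale covering $X'\rightarrow X$ with $h^0(X',T_{X'})\geq n-\kappa(X)$. As $\kappa(X')\geq 0$, Lemma \ref{split} applies to $X'$. We obtain a finite \'etale covering $A\times Y\rightarrow X$, with $A$ abelian of dimension $\geq n-\kappa(X)$. Then
\[\dim Y\leq\kappa(X)=\kappa(A\times Y)=\kappa(Y)\,,\]
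so $Y$ is of general type.\qed

\medskip
\noindent\emph{Remark}. The equality $S(Y)=\C$ for $Y$ of general type, which is one of the inputs of \cite{BL}, has not been used. It follows from Lemmas \ref{eval} and \ref{bog}, which give $r=0$ in that case.

\end{document}
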